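\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{The Limit of Boosting Sonoluminescence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The sound signal that gives the strongest collapse of a single bubble at
fixed power is determined analytically. For the Rayleigh-Plesset equation
with van der Waals gas, surface tension, viscosity and radiation damping, we
prove a ceiling on collapse energy and peak gas pressure. It holds for any
number of harmonics and for periodic as well as chaotic response, at
equivalent sine amplitudes below $\sqrt6$ times the ambient pressure. In the
limit of low frequency the ceiling is attained by a unique pulse of universal
shape, which no fixed number of harmonics can match. At 1.3~bars this pulse
yields more than 3.3 times the collapse energy of a sine wave.
\end{abstract}
\maketitle

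A liquid put under tension by intense sound opens up at microscopic gas
nuclei. The bubbles grow to many times their size and are then crushed by the
inrushing liquid \cite{rayleigh}. A single bubble held in a standing wave can
repeat this cycle indefinitely and flash at every collapse
\cite{gaitan,barber}. The radial motion underlying this single bubble
sonoluminescence (SBSL) is well described by equations of Rayleigh-Plesset
type \cite{loef,hbgl,rmp}.

How far the effect can be raised by shaping the sound is less well understood.
Holzfuss, R\"uggeberg, and Mettin \cite{hrm} increased the photo current by up
to 300\% with a second harmonic. They also searched numerically, with two and
eight modes, for the signal of fixed power that gives the smallest minimum
radius. Later work measured and mapped the response to several harmonics
\cite{hargreaves,krefting}, optimized two modes under stability constraints
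\cite{lu}, and carried multifrequency driving over to sulfuric acid
\cite{dellavale}. Focused pulses \cite{thomas} and lower frequencies
\cite{lowf} are further routes. Optimized forcing has also been computed for
the translation \cite{toilliez} and the shape modes \cite{calvisi} of
microbubbles. An exact optimum over all pulses was recently found for
nonlinear conversion in a linear optical resonator \cite{krasnok}. For bubble
collapse we know of neither such an optimum nor a sharp bound on what an
untried signal could achieve.

In this paper, we solve the optimization problem posed in \cite{hrm} over all
periodic signals, for a standard SBSL model and in the limit where the period
is long compared to the time scales of the bubble at rest. We also give an
explicit bound at finite frequency. All numbers below are evaluations of the
stated formulas. No simulation is used.

The model is as follows \cite{loef,rmp}. The radius $R(t)$ obeys
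\begin{align}
\rho\Big(R\ddot R+\frac32\dot R^2\Big)&=p_g-p_0-P(t)
-\frac{2\sigma+4\mu\dot R}{R}+\frac{R}{c_0}\dot p_g,\label{rp}\\
p_g(R)&=\Big(p_0+\frac{2\sigma}{R_0}\Big)
\Big(\frac{R_0^3-a^3}{R^3-a^3}\Big)^{\kappa}.\nonumber
\end{align}
Here $\rho$, $c_0$, $\sigma$, and $\mu$ are the density, sound speed, surface
tension, and viscosity of the liquid, $p_0$ is the ambient pressure, $R_0$ the
equilibrium radius, $0<a<R_0$ the hard core, and $\kappa>1$ the polytropic
exponent. The gas law is that of \cite{hrm}, but compressibility enters
through the last term of Eq.~(\ref{rp}) instead of the Gilmore form used there.

A signal $P$ is called admissible if it has period $T$, zero mean, and mean
square $\langle P^2\rangle\le P_e^2/2$. For harmonics of amplitudes $P_m$ this
is the power constraint $\sum P_m^2\le P_e^2$. We assume
\begin{equation}
0<P_e<\sqrt6\,p_0,\qquad 2\sigma/R_0\le 3p_0/5 .\label{range}
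\end{equation}
For water at 1~bar this admits $P_e\le2.44$~bars and $R_0\ge2.5~\mu$m. The
strength of collapse is measured by the kinetic energy
$K=2\pi\rho R^3\dot R^2$ and by $p_g$, with long-time peak values
$\bar K=\limsup_{t\to\infty}K$ and $\bar p=\limsup_{t\to\infty}p_g$.
Maximizing $\bar p$ is the same as minimizing the collapse radius.

To state the result, let $P_c$ be the positive root of
$5P_c^2+12p_0P_c=\frac72P_e^2$, and put $b=p_0+P_c$ and
\begin{gather}
F=\big(\tfrac12P_e^2+P_c^2\big)T=\tfrac{12}{7}P_c\,b\,T,\nonumber\\
E_*=\frac{4\pi}{3}\frac{(F/\gamma)^3}{\rho^{3/2}b^{7/2}},\qquad
p_*=c_0\sqrt{\frac{\rho E_*}{2\pi a^3}} .\label{star}
\end{gather}
The pure number $\gamma$ is defined in Eq.~(\ref{gamma}) and satisfies
$2.888<\gamma<2.907$. As $T\to\infty$ with all other parameters fixed, the
following holds.

(A) For every admissible signal and every initial condition,
\[
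\bar K\le E_*[1+O(T^{-1/3})],\quad \bar p\le p_*[1+O(T^{-1/3})].
\]
The error terms depend on neither signal nor solution.

(B) Under the admissible signal $P_*$ of Eq.~(\ref{pulse}), every solution
reaches $[1-o(1)]E_*$ and $[1-o(1)]p_*$ in each cycle after a transient. The
same is true for the $M$-mode Fej\'er mean of $P_*$ if $M\to\infty$, however
slowly.

(C) If a sequence of admissible signals has solutions with $\bar K/E_*\to1$ or
$\bar p/p_*\to1$, then $\langle(P-P_*)^2\rangle\to0$ after suitable time
shifts.

The proof follows the verification method of optimal control \cite{bardi}. We
construct a function of the state that cannot grow faster than the squared
sound pressure is spent, and a signal for which nothing is lost. Scale
invariance of the empty cavity reduces the associated Hamilton-Jacobi equation
to one variable, a scaled wall speed $u$. With $g=1+\frac32u^2$ and
$u_*=\sqrt{2/5}$, we need a $C^1$ function $s(u)$ such that $q=s'/2$ obeys
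\begin{equation}
q^2-2gq+us\le0,\quad\text{with equality for }u\le u_* .\label{hj}
\end{equation}
For $u\ge u_*$ take $s=\frac{16}{5}(u+u_*)$. Then $q=\frac85$, and the left
side is $-\frac85(u-u_*)^2$.

For $0<u<u_*$ write $q=g-w$ and $s=(g^2-w^2)/u$. This gives equality in
(\ref{hj}), and with $\xi=u/u_*$ the condition $s'=2q$ becomes
\begin{equation}
-2\xi w\frac{dw}{d\xi}=(1+0.6\xi^2)(1-\xi^2)-0.8\xi^2w-w^2 .\label{weq}
\end{equation}
For the trial function $w_\delta=(1-\xi)(1+0.08\xi^2+\delta)$, the right side
minus the left side equals $(1-\xi)N$, where
\begin{align*}
N={}&\tfrac1{25}\xi^2(-1+3\xi-1.12\xi^2-0.8\xi^3)\\
&-\delta(2+2\xi+0.64\xi^2+0.48\xi^3)-\delta^2(1+\xi).
\end{align*}
On $[0,1]$ the first line lies between $-0.0052$ and $0.0116\xi^2$. Hence
$N>0$ for $\delta=-0.003$ and $N<0$ for $\delta=0.003$. A solution that starts
between these two curves therefore stays between them as $\xi$ decreases.
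Letting the starting point tend to $\xi=1$ and passing to a subsequence gives
a solution of (\ref{weq}) on $(0,1)$ between the curves. It joins the linear
piece of $s$ with continuous slope. Integration of $s'=2q$ gives
$s(0)=u_*(4+2\int_0^1w\,d\xi)$, so that
\begin{equation}
3.168<s(0)<3.173 .\label{s0}
\end{equation}

For $u\le0$ we continue with $s'=2(g-w)$ and $w=\sqrt{g^2-us}$, which is
regular while $s>0$. Put $h=sg^{-1/3}$. By (\ref{hj}), $h'\ge q^2g^{-4/3}$,
with equality for $u\le u_*$. In that range also $q=us/(g+w)$. For $u<0$ this
gives
\[
(1/h)'=-u^2g^{-8/3}\,\psi\big(h|u|g^{-5/3}\big),
\]
where $\psi(x)=(1+\sqrt{1+x})^{-2}\le\frac14$. So $1/h$ stays finite, $s$ is
positive on the whole line, and $h$ has a limit $\gamma>0$ as $u\to-\infty$:
\begin{equation}
\frac1\gamma=\frac1{s(0)}+\int_0^\infty\! u^2g^{-8/3}
\psi\big(h(-u)ug^{-5/3}\big)du .\label{gamma}
\end{equation}
It follows that $q$ has the sign of $u$, that $q\to0$ as $u\to-\infty$, and
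that
\begin{equation}
s(u)\ge\gamma\,g(u)^{1/3}\quad\text{for all }u.\label{sg}
\end{equation}

To enclose $\gamma$ we use the Beta integrals
\begin{gather*}
I_0=\int_0^\infty\! u^2g^{-8/3}du
=\tfrac12\big(\tfrac23\big)^{3/2}B\big(\tfrac32,\tfrac76\big)=0.14872\ldots,\\
I_1=\int_0^\infty\! u^3g^{-13/3}du=\tfrac1{35}.
\end{gather*}
The function $\psi$ is convex and decreasing, and $h(-u)<3.173$. By Jensen's
inequality the integral in (\ref{gamma}) is at least
$I_0\psi(3.173I_1/I_0)>0.02889$. Conversely, $\psi\le\frac14$ gives $h>2.8$.
Since $2.8\,ug^{-5/3}<0.83$, and $4\psi(x)\le1-x/3$ on $[0,0.83]$, the
integral is at most $(I_0-2.8I_1/3)/4<0.03052$. With (\ref{s0}) this yields
the stated bounds on $\gamma$.

The optimal pulse is the tension $bq(u)$, measured from the level $P_c$ and
applied to an empty cavity of wall speed $\dot R=u\sqrt{b/\rho}$. In units
$\rho=b=1$ this cavity obeys
\begin{equation}
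\dot R=u,\qquad R\dot u=q-g=-w .\label{loop}
\end{equation}
Thus $R=R_{\max}\exp(-\int_0^u u\,du/w)$ and $t=\int_u^{u_*}R\,du/w$. The
cavity opens from $R=0$ with speed $u_*$, turns at $R_{\max}$, and closes with
$u\to-\infty$. Differentiating (\ref{hj}) gives $2uwq'=q(2-u^2-q)$. This shows
that $q'>0$ on $(0,u_*)$, where $q<g<2-u^2$. Along (\ref{loop}) one finds
\begin{gather}
\frac{d(Rs)}{dt}=q^2,\qquad\frac{d(Rqu)}{dt}=\frac32q^2-2q,\nonumber\\
\frac{d(Ru)}{dt}=q-1-\frac{u^2}2 .\label{ident}
\end{gather}
At collapse $Rqu\to Rs/3$. Hence $\int q\,dt=\frac7{12}\int q^2dt$ over the
whole pulse. Over the growth phase alone, $\int q^2dt=s(0)R_{\max}$ and
$\int q\,dt=\frac34s(0)R_{\max}$. By the last identity, the growth time is
less than this second integral. During collapse $q<0$, so it takes less than
Rayleigh's time $0.915R_{\max}$ \cite{rayleigh}. By (\ref{s0}) the whole pulse
therefore lasts less than $1.04\int q^2dt$.

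We restore units, choose $R_{\max}$ so that $b^2\int q^2dt=F$, and set
\begin{equation}
P_*(t)=\begin{cases}P_c-b\,q(u(t))&\text{during the pulse,}\\
P_c&\text{for the rest of the period.}\end{cases}\label{pulse}
\end{equation}
Condition (\ref{range}) gives $P_c/b<0.541$. The duration is thus below
$1.04F/b^2<0.97\,T$, and the pulse fits into the period. The mean of $P_*$
vanishes because $b\int q\,dt=7F/(12b)=P_cT$. Its mean square is then
$F/T-P_c^2=P_e^2/2$. Since $s/g^{1/3}\to\gamma$, the first identity in
(\ref{ident}) shows that the cavity collapses with energy exactly $E_*$. As a
function of $t/T$, the signal does not depend on $T$. It drops abruptly by
$8b/5$, rises through $P_c$ at maximum radius, overshoots, and is back at
$P_c$ at collapse.

We now prove (A) for the full equation. Fix units with $\rho=1$ and write
$v=\dot R$,
\begin{gather*}
\Pi=p_g-\frac{2\sigma}R,\qquad
D=\frac{4\mu}R-\frac R{c_0}\frac{dp_g}{dR},\\
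G(R)=\int_R^{R_0}\!x^{1/2}D(x)\,dx,\quad y=R^{3/2}v,\quad z=G-y .
\end{gather*}
Equation (\ref{rp}) is equivalent to each of
\begin{align}
d(Rv)/dt&=-\tfrac12v^2-p_0-P+\Pi-Dv,\label{vir}\\
\dot z&=R^{1/2}(p_0+P-\Pi).\label{lien}
\end{align}
The first form underlies the approximations of the expansion phase in
\cite{hbgl}. The second is a Li\'enard transformation, which absorbs the
damping.

The following properties are read off from the gas law. The damping $D$
decreases with $R$ and satisfies $D\ge3\kappa p_g/c_0$. For $R\ge R_0$ one has
$\Pi>-2\sigma/R_0$, $|\Pi|+D=O(1/R)$, and $0\le-G=O(R^{1/2})$. For $R\le R_0$
one has $\Pi\ge p_0$ and
\begin{equation}
p_g\le c_0a^{-3/2}G+p_g(R_0),\label{pG}
\end{equation}
and the ratio of the two sides tends to 1 as $R\to a$. Consequently there is a
constant $\lambda>0$ with $\lambda G\le R^{1/2}\Pi$ for $R\le R_0$. Solutions
exist for all $t>0$, because the mechanical energy $\mathcal E$ diverges at
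$R=a$ and obeys $\dot{\mathcal E}\le{\rm const}\,|P|(1+\mathcal E)^{2/3}$.

First we show that the rebound cannot carry a sizable part of one collapse
into the next expansion. If $v\ge v_0=c_0/(3\kappa)$, then $\Pi-Dv\le0$, and
(\ref{vir}) gives $d(Rv)/dt\le|P|$. A stretch with $v>v_0$ that ends at radius
$R$ lasts less than $R/v_0$. By the Cauchy-Schwarz inequality,
\begin{equation}
Rv\le Rv_0+P_e\sqrt{TR/v_0}\qquad(t>T,\ R\le v_0T).\label{out}
\end{equation}

Let $L=T^{1/3}$, and call a maximal time interval with $R>L$ an excursion. By
(\ref{out}), an excursion beginning at $t_1>T$ starts with $Rv=O(T^{2/3})$.
While it lasts, $\Pi=O(T^{-1/3})$, and $Dv$ is the time derivative of
$\int_L^RD\,dx\ge0$. Integrating (\ref{vir}) twice gives, for $t-t_1\le T$,
\begin{equation}
\tfrac12R^2\le-\int_{t_1}^t(t-t')[p_0+P(t')]\,dt'+O(T^{5/3}).\label{maj}
\end{equation}
Since $P$ has zero mean, at $t=t_1+T$ the integral term is at most
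$T^2(P_e/\sqrt{24}-p_0/2)$, which is negative by (\ref{range}). For large $T$
every such excursion is therefore shorter than one period. An excursion that
began earlier also ends, since the term in $p_0$ eventually dominates any
initial speed.

Next put $Q=P_c-P$, $u=v/\sqrt b$, and $S=b^{3/2}Rs(u)$. Every admissible
signal has $\int Q^2dt\le F$ over a period. The equation of motion reads
$R\dot v=Q+\Pi-Dv-bg$. Using (\ref{hj}) and $qv\ge0$,
\begin{align}
\dot S&=b^2(us-2gq)+2bq(Q+\Pi-Dv)\nonumber\\
&\le(Q+\Pi)^2-(Q+\Pi-bq)^2 .\label{key}
\end{align}
An excursion starts with $S=O(T^{2/3})$, so $S\le F+O(T^{2/3})$ throughout.
With $V=\frac{4\pi}3R^3$, inequality (\ref{sg}) gives
\begin{equation}
K+bV=\tfrac{4\pi}3bR^3g\le E_*(S/F)^3 .\label{en}
\end{equation}
This bounds $K$ on excursions. Each of them thus ends with
$z\le|y|\le y_*[1+O(T^{-1/3})]$, where $y_*=\sqrt{E_*/2\pi}\propto T^{3/2}$.

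It remains to exclude resonant accumulation of energy between excursions. For
$R\le L$, Eq.~(\ref{lien}) shows that $Z=z+\frac25\lambda R^{5/2}$ satisfies
\begin{align*}
\dot Z&=R^{1/2}(p_0+P-\Pi)+\lambda(G-z)\\
&\le-\lambda Z+L^{1/2}|P|+O(L^{5/2}).
\end{align*}
The convolution of $|P|$ with $e^{-\lambda t}$ is $O(T^{1/2})$. Hence $z$
exceeds the value of $|y|$ at the end of the preceding excursion by at most
$O(T^{5/6})$. If no further excursions occur, then eventually
$z\le O(T^{5/6})$. For $R\le L$, Eq.~(\ref{out}) also gives $y\le O(T^{5/6})$.
Both $-y=z-G$ and $G=z+y$ are therefore at most $y_*[1+O(T^{-1/3})]$. Together
with (\ref{pG}), this proves (A).

For (B) and (C) we pass to the limit. Take any sequence of signals and
solutions with $T\to\infty$, each observed after its transient, and set
$t=T\tau$ and $R=Tr$. By (A) and (\ref{en}), $x=\frac25r^{5/2}$ and its
derivative $x_\tau=y/T^{3/2}$ are bounded. Along a subsequence, $r$ converges
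locally uniformly and $P$ converges weakly in $L^2$. Where the limit has
$r>0$, the terms $\Pi$ and $D$ vanish, the speed converges as well, and
\begin{equation}
x_{\tau\tau}=k\,r^{1/2},\qquad k=-p_0-P .\label{lim}
\end{equation}
We call a maximal interval with $r>0$ a lifetime. By (\ref{out}), each
lifetime begins with $x_\tau=0$ and $rr_\tau=0$.

The signals in (B) are admissible and uniformly bounded, and they converge to
$P_*$ uniformly away from its jump, which we place at $\tau=0$. In the limit
$k(0+)=3b/5$. Since $q$ is monotonic during growth and negative during
collapse, there is a $\tau_0$ with $k>0$ on $(0,\tau_0)$ and $k<0$ on
$(\tau_0,1)$. By (\ref{lim}), a lifetime can begin only in $[0,\tau_0)$, and
it then lasts beyond $\tau_0$. It ends before $\tau=1$, because
$(r^2/2)_{\tau\tau}\le k$ and $\int_0^1(1-\tau)k\,d\tau<0$, as in (\ref{maj}).
So $r(0)=0$, and each period contains at most one lifetime.

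We claim that one begins at $\tau=0$. Otherwise $R=o(T)$ on an interval of
length proportional to $T$ shortly after the jump. By (\ref{range}) this
interval can be chosen so that $k-2\sigma/R_0\ge k_0>0$ on it. Then
$k+\Pi\ge k_0$, and $v$ can change sign only from negative to positive. The
motion has at most three stages.

While $v<0$, one has $\dot y\ge k_0R^{1/2}$. If $R_e$ is the last radius of
this stage, it follows that $v^2\ge\frac23k_0(1-R_e/R)$. The stage thus takes
a time at most proportional to its initial radius, which is $o(T)$.

While $v\ge0$ and $R\le R_0$, one has $G\ge z$, and (\ref{lien}) gives
$\dot z\le-k_0a^{1/2}-\lambda z$. After a time $O(\log T)$, $z$ lies below a
negative constant. Then $y\ge-z$ carries the bubble past $R_0$ in bounded time.

For $R\ge R_0$, one has $D\le D(R_0)$. So there is a constant $v_1>0$ such
that $R\dot v\ge k_0/2$ whenever $0\le v\le v_1$. The speed reaches $v_1$ in
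time $o(T)$ and does not fall below it again. The radius then grows in
proportion to $T$, a contradiction.

Equation (\ref{lim}) is singular at $r=0$, but it has only one solution with a
lifetime beginning at $\tau=0$. We use the standard argument for sublinear
integral equations \cite{krasno}. On a short interval,
$d(x_\tau^2/2)=kr^2dr$ confines $\frac32r_\tau^2$ between the extreme values
of $k$. For two solutions $x$ and $\tilde x$, the infimum $\theta$ of
$x/\tilde x$ is therefore positive. The relation
$x=\int_0^\tau(\tau-\tau')k(5x/2)^{1/5}d\tau'$ gives $\theta\ge\theta^{1/5}$,
so $\theta\ge1$. By symmetry $x=\tilde x$. Every limit is thus the cavity
(\ref{loop}), and $K$ reaches $[1-o(1)]E_*$ in every late cycle.

To obtain the pressure, fix a small $\epsilon$ and then a sufficiently small
$\eta$. The collapsing bubble passes $R=\eta T$ with $z\ge(1-\epsilon)y_*$. As
long as $G\le(1-3\epsilon)y_*$ and $z\ge(1-2\epsilon)y_*$, it moves inward
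with $-y\ge\epsilon y_*$. By (\ref{lien}), $z$ loses at most
\[
\frac1{\epsilon y_*}\int R^2(p_g+|P|)\,|dR|
=\frac{O(y_*+\eta^3T^3)}{\epsilon y_*}<\epsilon y_* .
\]
Here we used (\ref{pG}) and
$\int_R^\infty x^2p_g\,dx=(R^3-a^3)p_g/(3\kappa-3)$. So the condition on $G$
fails first, and $G$ reaches $(1-3\epsilon)y_*$. Since (\ref{pG}) is sharp as
$R\to a$, this completes (B).

For (C), suppose that $K$ or $p_g$ comes within a factor $1-o(1)$ of its
ceiling. If this happens between excursions, the preceding excursion ended
with $y=-[1-o(1)]y_*$. If it happens during an excursion, it concerns $K$, and
then (\ref{en}) forces $R=o(T)$ and (\ref{out}) forces $v<0$. In both cases
some excursion contains or ends at an instant with $R=o(T)$ and
$y=-[1-o(1)]y_*$. We put $\tau=0$ there. At that instant $S\ge[1-o(1)]F$. By
(\ref{key}), $\int(Q-bq)^2dt=o(T)$ over the preceding part of the excursion.

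On excursions $G=O(T^{1/2})$, so (\ref{lien}) makes $y/T^{3/2}$ equicontinuous
in $\tau$ up to $o(1)$. Excursions start with $y\ge0$. Hence a lifetime of the
limit ends at $\tau=0$, with energy $E_*$. On it the limiting signal is
$Q=bq(u)$, so the cavity obeys (\ref{loop}). Solutions of (\ref{loop}) that
end in collapse are determined by their energy. The weak limit of $Q$ thus
equals $P_c-P_*$ over the whole pulse, which already uses up the budget $F$.
The limit must then vanish elsewhere, and the convergence is strong. This
proves (C).

Because $P_*$ has a jump, it is not a limit of signals with a bounded number
of harmonics. By (C), the best $M$-mode signal stays below the ceiling by a
finite fraction for every fixed $M$. By (B), this fraction tends to zero as
$M\to\infty$. For weak driving many modes are indispensable. If
$\sqrt M P_e\le p_0$, the total pressure is never negative, and (\ref{maj})
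gives $R=o(T)$ and hence $\bar K=o(T^3)$. In contrast, $E_*$ is proportional
to $T^3$ for every $P_e>0$.

We now evaluate these results for the parameters of \cite{hrm}:
$P_e=1.3$~bars, $p_0=1$~bar, $1/T=23.4$~kHz, $\rho=998$~kg/m$^3$,
$R_0=5~\mu$m, $\kappa=4/3$, and $\sigma=0.0725$~N/m. Then $P_c=0.420$~bar, the
pulse starts at $P=-1.85$~bars and lasts less than $0.53\,T$, and
$0.416~\mu{\rm J}<E_*<0.426~\mu{\rm J}$. Its deep rarefaction followed by
compression agrees qualitatively with the trend reported for the numerically
optimized signals in \cite{hrm}.

For comparison, take the sine wave $P=-1.3p_0\cos\varphi$ with
$\varphi=2\pi t/T$. Excursions with $R$ of order $T$ can begin only under
tension, that is, for $|\varphi|\le\varphi_+=\arccos(1/1.3)$ up to $o(1)$. The
bound (\ref{maj}) is largest for a start at $-\varphi_+$. To leading order it
gives
\[
\frac{2\pi^2\rho R^2}{p_0T^2}\le1-1.3\cos\varphi
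+\sqrt{0.69}\,(\varphi+\varphi_+)-\frac{(\varphi+\varphi_+)^2}2 .
\]
The right side is below $0.328$ and is negative at $\varphi=2.19$. So
$|p_0+P|<1.76p_0$ during the excursion. Each inward or outward stroke starts
with $K=o(T^3)$, and therefore $\bar K\le1.76p_0V_{\max}+o(T^3)$. At 23.4~kHz
the leading term is below $0.124~\mu$J. Both energies scale as $T^3$, so in
the limit the optimal pulse gains a factor of more than 3.3 over the sine wave
of equal power.

The same argument gives a bound without any limit. Consider a bubble that
starts from rest at $R_0$, expands monotonically to $R_{\max}$, and contracts
monotonically, all within one period. The first line of (\ref{key}) implies
$\dot S\le Q^2+2bq\Pi$. From $q/u=s/(g+w)$, the lower curve $w_{-0.003}$, and
$q=\frac85$ for $u\ge u_*$, one finds $q/u<2.6$ for $u>0$. For $u<0$,
$q/u\le s(0)/2<1.6$. We use $\Pi\le p_g(R_0)(R_0/R)^{3\kappa}$ during growth.
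During collapse we use $-\Pi\le2\sigma/R$ above $R_0$ and $\Pi>0$ below it.
With $\rho=1$ this gives
\begin{align*}
S\le{}&F+b^{3/2}s(0)R_0\\
&+\sqrt b\,\Big[\frac{5.2R_0\,p_g(R_0)}{3\kappa-1}
+6.4\,\sigma\ln\frac{R_{\max}}{R_0}\Big].
\end{align*}
At the turning point the logarithmic term is absent and
$S=b^{3/2}s(0)R_{\max}$. For the above parameters we get $R_{\max}<90~\mu$m
and $S<1.13F$. By (\ref{en}), no admissible signal at 23.4~kHz can give such a
bubble more than $0.62~\mu$J.

In summary, the strongest collapse available at fixed acoustic power is given,
at low frequency, by Eq.~(\ref{star}). The collapse energy is cubic in the
period and, at this order, independent of the gas, the surface tension, and
the viscosity. One pulse shape attains it at all powers in the range
(\ref{range}), from any initial condition, and no other signal does.

These are statements about the radial model (\ref{rp}). In particular, the
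value of $p_*$ depends on its description of the last, supersonic stage of
collapse, where gas dynamics and heat transfer become important. We have not
proved the corresponding result for the Gilmore equation, and we make no
prediction of the light output. Requirements of shape, diffusive, and
positional stability \cite{hrm,krefting,lu} restrict the usable signals. They
can only lower the optimum, and whether a levitated bubble survives under
$P_*$ is an open question. The pulse may be easier to test in transient
cavitation and sonochemistry, where the bubble need not survive.

\end{document}
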